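# Interlinked cycles with outer cycles and multiple paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Thapa, Ong and Johnson proved that an interlinked-cycle structure with $N$ vertices, $K$ of them inner, has optimal index code length $N-K+1$. Their theorem requires that the non-inner vertices span no cycle and that paths between inner vertices are unique. We extend it in both directions.

When non-inner cycles are allowed, we find the exact optimum whenever they lie in one strong component of the non-inner subgraph. With $c$ such components we find it to within $c-1$, and both of our bounds are attained. We also prove a structural conjecture of Sasi and Rajan.

When uniqueness is dropped as well, a nonlinear code still saves $\log_2K$ transmissions. This is best possible when $K$ is a power of two. With at most $m$ paths per pair, for fixed $m$, the worst-case saving is $K^{1/m+o(1)}$.

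## 1. Introduction

### Setting

Let $D$ be a digraph on $N$ vertices, without loops or parallel arcs. Receiver $v$ wants a $t$-bit message $x_v$ and knows the messages of its out-neighbours $N^+(v)$. Let $t\beta_t(D)$ be the least number of broadcast bits that lets every receiver decode, and put $\beta(D)=\inf_t\beta_t(D)$. The *saving* of $D$ is $N-\beta(D)$.

Let $\tau(D)$ be the least size of a *feedback set*, that is, a vertex set meeting every cycle. The acyclic-subgraph bound [2] states that
$$N-\tau(D)\le\beta(D)\le\beta_t(D).\tag{1}$$
Paths and cycles are directed, and logarithms have base 2.

Fix a set $I$ of $K\ge2$ *inner* vertices. The other vertices are *outer*, and $H=D-I$.

- A walk is *free* if all its internal vertices are outer.
- An *I-path* is a free path between distinct inner vertices.
- An *I-cycle* is a cycle with exactly one inner vertex.
- An *outer cycle* is a cycle of $H$.

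Let $\nu$ be the maximum number of vertex-disjoint outer cycles. Let $c$ be the number of strong components of $H$ that contain a cycle. Thus $\nu\ge c$.

The conditions used in [1] are:

- **(C0)** Every arc lies on an I-path.
- **(C1)** There is no I-cycle.
- **(C2)** Every ordered pair of distinct inner vertices is joined by exactly one I-path.
- **(C3)** There is no outer cycle.

We call $(D,I)$ an *IC structure* if (C0)–(C2) hold, as in the original definition. Condition (C3) was added in the correction to [1]. A *partial IC structure* is defined in the same way, with "at most one" in (C2).

### Previous results

Under (C0)–(C3), the optimal length is $N-K+1$ and is attained by a scalar linear code [1]. The strongest extensions that I know are the following.

- Vaddi and Rajan [3] solved the case of a single outer cycle. In [4] they disproved the conjecture of [1] that $N-K+1$ is optimal for every IC structure.
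- Bharadwaj and Rajan [5] gave a code of length $N-K+1$ for arbitrary outer cycles, and left optimality open.
- Sasi and Rajan [6, 7] obtained the optimal length $N-K+2-\nu$ for *interlocked* outer cycles. This means that intersecting outer cycles share exactly a path, and that a central cycle meets every outer cycle and every nonempty intersection of two of them. In particular $c=1$. Their code also requires one of two disjointness conditions on I-paths. They conjectured that the first interlocking condition holds in every IC structure.
- Vaddi and Rajan [8] solved a class of overlapping structures in which some pairs have no I-path. Outer cycles are excluded there.

### New results

For a partial IC structure, write $P_{ij}$ for the I-path from $i$ to $j$ when it exists. Define two $K\times K$ matrices over $\mathbb F_2$, both with unit diagonal. For $i\ne j$, let $M_{ij}=1$ if $P_{ij}$ exists, and let $R_{ij}=1$ if $P_{ij}$ exists and meets no outer cycle. All other entries are zero. In an IC structure, $M$ has rank one.

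**Theorem 1 (outer cycles).** Let $(D,I)$ be a partial IC structure.

(a) Two distinct outer cycles that meet intersect in a single path, possibly one vertex. Moreover, $\tau(H)=\nu$.

(b) One can construct in polynomial time a binary scalar linear code of length
$$N-K-\nu+\operatorname{rank}R\ \le\ N-K-\nu+c+\operatorname{rank}M.$$

(c) If $(D,I)$ is an IC structure and $c\ge1$, then for every $t$,
$$N-K-\nu+2\ \le\ \beta(D)\ \le\ \beta_t(D)\ \le\ N-K-\nu+c+1.\tag{2}$$
If $c=1$, or more generally if $\operatorname{rank}R=2$, then
$$\beta(D)=\beta_t(D)=N-\tau(D)=N-K+2-\nu.$$

Part (a) proves the conjecture of Sasi and Rajan. Part (c) shortens the code of [5] by $\nu-c$. It also establishes the formula of [6] without a central cycle and without either disjointness condition.

The next theorem shows that Theorem 1(c) is sharp.

**Theorem 2 (sharpness).**

(a) For every digraph $G$ on $n$ vertices there is an IC structure $D$ on at most $4n$ vertices, whose outer cycles are $c\le n$ disjoint 2-cycles, such that $\beta_t(D)=\beta_t(G)+c$ for all $t$. The same identity holds for the optimal lengths of binary linear codes.

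(b) For every $c\ge1$, each of the two bounds in (2) equals $\beta(D)$ for some IC structure $D$.

(c) There is an IC structure with $c=2$ and $\beta(D)=11/2$. So already for $c=2$, bound (1) need not be tight and scalar linear codes need not be optimal.

By (a), finding the exact optimum for all IC structures is equivalent to solving the general index coding problem.

Finally, we drop uniqueness too. For $m\in\{1,2,\dots,\infty\}$, call $(D,I)$ *$m$-linked* if it has no I-cycle and every ordered pair of distinct inner vertices is joined by at least one and at most $m$ I-paths. Outer cycles are allowed. Let $\sigma(K,m)$ be the infimum of the savings of such digraphs with $K$ inner vertices. Put
$$r=r(K,m)=\min\Big\{n:\binom n{\le m}\ge K\Big\},\qquad \binom n{\le m}=\sum_{k\le m}\binom nk .$$
Then $r(K,1)=K-1$, $r=\Theta(mK^{1/m})$ for $m\le\log K$, and $r=\lceil\log K\rceil$ for $m\ge\log K$. Write $\lambda(x)=\log(4x)\log\log(4x)$ for $x\ge1$.

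**Theorem 3 (multiple paths).**

(a) The minimum of $\tau(D)$ over $m$-linked digraphs with $K$ inner vertices is exactly $r$. In particular, $\sigma(K,m)\le r$.

(b) For every $m$, $\sigma(K,m)\ge\log K$. Hence
$$\log K\le\sigma(K,m)\le\lceil\log K\rceil\qquad\text{for } m\ge\log K.$$

(c) On every $m$-linked digraph, a binary vector linear code saves $\Omega(r/\lambda(r))$. If $m\ge\sqrt{\log K\,\log\log K}$, it saves $\Omega(r)$, so that $\sigma(K,m)=\Theta(r)$. The implied constants are absolute.

The results of [1, 5] amount to $\sigma(K,1)=K-1$. I know of no earlier result of this kind for $m\ge2$. For $2\le m<\sqrt{\log K\log\log K}$, Theorem 3 leaves a gap of a factor $O(\lambda(r))$, which I have not closed.

Condition (C1) cannot be dropped. A bidirected star with inner leaves satisfies the other three conditions and has saving 1.

Savings add over vertex-disjoint subdigraphs. So Theorems 1 and 3 also extend the cover scheme of [1, Theorem 1] for arbitrary digraphs.

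Apart from (1) and linear programming duality, the only external result used is Seymour's theorem, stated in Section 5.3.

## 2. Paths through a strong component

This section assumes only (C1).

**Lemma 4.** Let $C$ be a strong component of $H$. Let $Q$ be a free path from $i\in I$ that meets $C$ exactly in its last vertex $s$. Suppose that $j\in I$ is reachable from $C$ by a free path. Then $i\ne j$, and $Q$ extends to an I-path from $i$ to $j$.

*Proof.* Since $C$ is strongly connected, there is a free path $Q'$ from $s$ to $j$. An outer vertex on both $Q$ and $Q'$ reaches $s$ in $H$ and is reached from $s$ in $H$. It therefore lies in $C$, and so equals $s$. Thus $QQ'$ is an I-path if $i\ne j$, and an I-cycle if $i=j$. The latter is excluded. ∎

Let $\mathcal F$ be any family of strong components of $H$, with union $X$. For $C\in\mathcal F$, define two sets of inner vertices:

- $A_C$ consists of those having a free path that ends in $C$ and meets $X$ only in its last vertex.
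- $B_C$ consists of those reachable from $C$ by a free path.

Lemma 4 gives $A_C\cap B_C=\emptyset$ and
$$(i,j)\in A_C\times B_C\iff\text{some I-path from $i$ to $j$ first meets $X$ in $C$.}\tag{3}$$

## 3. Proof of Theorem 1

Throughout this section, $(D,I)$ is a partial IC structure. We write $P[u,v]$ for the segment from $u$ to $v$ of a path or cycle $P$.

**Lemma 5.** If $u$ precedes $v$ on an I-path $P$, then every free walk from $u$ to $v$ uses all arcs of $P[u,v]$. In particular, $P[u,v]$ is the only free path from $u$ to $v$.

*Proof.* Replace $P[u,v]$ in $P$ by the given walk. The result is a free walk between the ends of $P$. It contains an I-path between those ends, which must be $P$. The arcs of $P[u,v]$ do not occur in the two retained parts of $P$, so they occur in the given walk. ∎

**Lemma 6.** Suppose an I-path starting at $i$ first meets a strong component $C$ of $H$ at $s$. Let $e$ be an arc of $C$. If some path $L$ in $C$, possibly trivial, leads from the tail of $e$ to $s$ and avoids $e$, then $e$ lies on an I-path starting at $i$.

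*Proof.* By (C0), $e$ lies on an I-path. Let $j$ be its last vertex. By Lemma 4, $P_{ij}$ exists and contains $s$. Now $L$ followed by $P_{ij}[s,j]$ is a free walk from the tail of $e$ to $j$. By Lemma 5 it uses $e$. Hence $e$ lies on $P_{ij}$. ∎

### 3.1 Intersections of outer cycles

Let $Z\ne Z'$ be outer cycles with at least two common vertices. They lie in one strong component $C$ of $H$.

The common vertices divide $Z'$ into segments, and not all of these are arcs of $Z$. So $Z'$ has a segment $Q$, from $u$ to $v\ne u$, whose ends lie on $Z$ and which has no arc or internal vertex on $Z$.

Let $f$ be the last arc of $Q$, and take an I-path through $f$. Let $i$ be its first vertex and $s$ its first vertex in $C$. A path in $C$ from $u$ to $s$ uses at most one arc leaving $u$. It therefore avoids the first arc of $Q$ or the first arc of $Z[u,v]$. By Lemma 6, some I-path $P$ starting at $i$ contains $u$.

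The walk $P[i,u]$ followed by $Z[u,v]$ is a free walk from $i$ to $v$. By Lemma 5 it uses $f$. Since $f$ is not an arc of $Z$, it lies on $P[i,u]$. Thus $v$ precedes $u$ on $P$.

By Lemma 5 there is only one free path from $v$ to $u$, so $Z'[v,u]=Z[v,u]$. The rest of $Z'$ is $Q$. Hence $Z\cap Z'=Z[v,u]$, which is a path.

### 3.2 Packing equals covering

It suffices to treat one strong component $C$ of $H$ that contains a cycle. By (C0), some I-path meets $C$. Let $i$ be its first vertex and $s$ its first vertex in $C$.

**Claim.** Every cycle $Z$ of $C$ has a vertex $\eta(Z)$ such that every free walk from $i$ that meets $Z$ first meets it at $\eta(Z)$.

*Proof.* Take a shortest path in $C$ from $Z$ to $s$. It avoids the arc of $Z$ leaving its first vertex. By Lemma 6, some I-path $P$ from $i$ meets $Z$. Let $\eta(Z)$ be the first vertex of $P$ on $Z$, and let $e$ be the arc of $P$ entering it. The arc $e$ is not on $Z$.

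Stop any free walk from $i$ at its first visit to $Z$, and then continue along $Z$ to $\eta(Z)$. By Lemma 5 the resulting walk uses $e$. So the stopped walk uses $e$, and therefore ends at $\eta(Z)$. ∎

The claim says that $C$, rooted at $s$, is a reducible flow graph. Packing equals covering in such graphs by work of Frank and Gyárfás and of Shamir [9]. We include the greedy argument.

Let $d(v)$ be the length of a shortest free path from $i$ to $v$. In any nonempty collection of cycles of $C$, choose $Z$ maximizing $d(\eta(Z))$. Suppose that a cycle $Z'$ in the collection meets $Z$. Follow a shortest free path from $i$ to $\eta(Z')$, and then go around $Z'$. This walk meets $Z$, so it contains $\eta(Z)$. Every vertex before $\eta(Z')$ on the shortest path has distance less than $d(\eta(Z'))\le d(\eta(Z))$. Hence $\eta(Z)\in Z'$.

Select $Z$ and $\eta(Z)$, discard all cycles meeting $Z$, and repeat. The selected cycles are disjoint, and the selected vertices meet every cycle. Thus $\tau(H)=\nu$, which completes (a).

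The procedure takes polynomial time. Indeed $d(\eta(Z))=\min_{v\in Z}d(v)$. So each step only needs the largest $k$ for which the remaining vertices with $d\ge k$ span a cycle.

### 3.3 The code

Let $X$ be the set of vertices on outer cycles, and put $Y=V(H)\setminus X$. Then $D[Y]$ is acyclic. Send the following symbols, with addition taken bitwise.

1. For each of $\nu$ disjoint outer cycles $(v_1,\dots,v_k)$, send $x_{v_1}+x_{v_2},\dots,x_{v_{k-1}}+x_{v_k}$. Send the other messages of $X$ uncoded.
2. For each $y\in Y$, send $x_y+\sum_{u\in N^+(y)\setminus X}x_u$.
3. For each vector $b$ in a basis of the row space of $R$, send $\sum_{j\in I}b_jx_j$.

When $X=\emptyset$ this is the telescoping construction of [1, 8]. The length is
$$|X|-\nu+|Y|+\operatorname{rank}R=N-K-\nu+\operatorname{rank}R.$$
Receivers in $X$ decode from the first group, and receivers in $Y$ from the second.

Let $i\in I$, and write $\equiv$ for equality of linear forms modulo the transmitted ones. Start with $\sum_{u\in N^+(i)\setminus X}x_u$. Repeatedly replace each term $x_y$ with $y\in Y$ by $\sum_{u\in N^+(y)\setminus X}x_u$. This terminates because $D[Y]$ is acyclic.

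The result has one term $x_j$ for each nontrivial free walk from $i$ to an inner vertex $j$ that avoids $X$. Such a walk repeats no outer vertex and is not an I-cycle, so it is $P_{ij}$. Therefore
$$x_i+\sum_{u\in N^+(i)\setminus X}x_u\ \equiv\ \sum_{j\in I}R_{ij}x_j\ \equiv\ 0,$$
and receiver $i$ decodes.

Apply (3) to the $c$ strong components of $H$ that contain cycles. Since I-paths are unique,
$$R=M-\sum_C\mathbf 1_{A_C}\mathbf 1_{B_C}^{\mathsf T}.$$
Thus $\operatorname{rank}R\le\operatorname{rank}M+c$, which proves (b).

### 3.4 The converse

Suppose $(D,I)$ is an IC structure with $c\ge1$. Let $F$ be the feedback set of $H$ of size $\nu$ found above. A vertex of $F$ lies on a cycle, and hence, by (C0), on some I-path $P_{ab}$.

Delete $F$ and all inner vertices except $a$ and $b$. A surviving cycle is neither an outer cycle nor an I-cycle. It must therefore contain both $a$ and $b$, and hence contain $P_{ab}$. This is impossible, since $P_{ab}$ meets $F$.

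So $\tau(D)\le K-2+\nu$. Together with (1) and part (b), this proves (c). ∎

**Example.** Take inner vertices $a,a',b,b',o$ and a bidirected outer path $z_1,\dots,z_{2k}$, with $k\ge3$. Add the paths $a\to z_1\to b$ and $a'\to z_{2k}\to b'$. Add two outer vertices $y,y'$ with arcs
$$\{b,o\}\to y\to\{b',a\},\qquad \{a,b\}\to y'\to\{a',o\}.$$
Join the remaining ordered pairs of inner vertices by arcs. This IC structure has no central cycle, and $y,y'$ violate the two disjointness conditions of [6]. Theorem 1 gives the exact optimum $k+4$, whereas $N-K+1=2k+3$.

## 4. Proof of Theorem 2

### (a) Every instance reduces to an IC structure

For each $v\in V(G)$, take inner vertices $v^0,v^1$ joined in both directions. For each arc $v\to u$ of $G$, add all four arcs $v^e\to u^f$ with $e,f\in\{0,1\}$.

Let $U_v=V(G)\setminus(N_G^+(v)\cup\{v\})$. Whenever $U_v\neq\emptyset$, add an outer 2-cycle $z_v^0\leftrightarrow z_v^1$ and the arcs
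$$v^e\to z_v^e\to u^e\qquad(u\in U_v,\ e\in\{0,1\}).$$

For $u\in U_v$, the unique I-path from $v^e$ to $u^f$ enters this 2-cycle at $z_v^e$ and leaves it at $z_v^f$. Every other I-path is a single arc. Conditions (C0)–(C2) follow. Here $c=\nu$ is the number of $v$ with $U_v\ne\emptyset$, and $N-K=2c$.

For the upper bound, apply a code for $G$ to the messages $x_{v^0}+x_{v^1}$. Also send the sum of the two messages on each outer 2-cycle. Every receiver decodes, so $\beta_t(D)\le\beta_t(G)+c$.

For the lower bound, take a $p$-bit code for $D$. Fix to zero all messages except those of the vertices $v^0$ and $z_v^1$. These vertices induce $G$ together with $c$ isolated vertices. The broadcast determines the $ct$ bits of the isolated messages. Hence, for some value of these bits, at most $2^{p-ct}$ broadcasts occur. Fixing that value gives a code for $G$ with $p-ct$ bits.

Both steps preserve linearity. For a linear code, the sets of broadcasts in the second step are cosets of one subspace, so the value zero can be chosen.

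### (b) Both bounds are attained

In this construction, (2) reads $c+2\le\beta(D)\le2c+1$.

Let $G$ be a bidirected clique on $c$ vertices, together with one vertex that knows all the others and is known by none. Then $\beta(G)=2$, so $\beta(D)=c+2$.

Let $G$ instead be a transitive tournament on $c+1$ vertices. Then $\beta(G)=c+1$, so $\beta(D)=2c+1$.

In each case exactly $c$ of the sets $U_v$ are nonempty.

### (c) A fractional optimum with two components

Take inner vertices $a_1,a_2,b,p_0,p_1,q_0,q_1$. Take outer vertices with arcs $y_1\leftrightarrow y_0\leftrightarrow y_2$ and $z_0\leftrightarrow z_1$. Add the arcs
$$a_1\to y_1\to\{p_0,p_1\},\qquad a_2\to y_2\to\{q_0,q_1\},\qquad y_0\to b,\qquad p_e\to z_e\to q_e\quad(e=0,1).$$
This gives exactly one I-path for each pair in
$$\{a_1,a_2\}\times\{b,p_0,p_1,q_0,q_1\}\quad\text{and}\quad\{p_0,p_1\}\times\{q_0,q_1\}.$$
Join every other ordered pair of inner vertices by an arc. The result is an IC structure with $c=2$.

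*Upper bound.* Send $x_{z_0}+x_{z_1}$. Treat $p_0,p_1$ as one receiver $p$ with message $x_{p_0}+x_{p_1}$, and define $q$ likewise. Each of the eight remaining receivers lies on exactly two of the seven cycles
$$(y_1,y_0),\ (y_0,y_2),\ (a_1,y_1,p),\ (a_2,y_2,q),\ (a_1,a_2),\ (p,b),\ (b,q).$$
Split each message into halves and use the cycle code on each of these cycles. The total length is $1+8-7/2=11/2$.

*Lower bound.* We use a standard submodularity argument; compare [10]. Take a code with $\ell t$ bits, and fix the messages of $y_0,p_1,q_1,z_0$. Eight messages remain, so some broadcast has at least $2^{(8-\ell)t}$ preimages. Choose one of these preimages uniformly at random. Let $h(\cdot)$ denote entropy divided by $t$, and identify vertices with their messages. The total entropy $h_0$ satisfies $h_0\ge8-\ell$.

Each message is now a function of the messages of its out-neighbours. Thus $z_1$ is constant, $y_1$ is a function of $p_0$, and $y_2$ is a function of $q_0$. Put $a=(a_1,a_2)$. We obtain the following.

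- $a_1$ is a function of $(a_2,p_0)$, so $h(a,p_0)\le2$. Likewise $h(a,q_0)\le2$.
- The pair $(a,b)$ determines $p_0$ and then $q_0$, so $h_0=h(a,b)\le h(a)+1$.
- The triple $(a,p_0,q_0)$ determines $b$, so $h_0=h(a,p_0,q_0)$.

By submodularity,
$$2h_0\le1+h(a)+h(a,p_0,q_0)\le1+h(a,p_0)+h(a,q_0)\le5.$$
Hence $\ell\ge11/2$. ∎

## 5. Proof of Theorem 3

Let $(D,I)$ be $m$-linked.

### 5.1 The exact feedback bound

Say that a vertex set $S$ *clears* a vertex $v$ if $v$ lies on no cycle of $D-S$. This includes the case $v\in S$. The next proof adapts the rank method for bipartite coverings, as in Alon's extension [11] of the Graham–Pollak theorem.

**Lemma 7.** A set $S$ clears at most $\binom{|S|}{\le m}$ inner vertices.

*Proof.* Let $U$ be the set of cleared inner vertices outside $S$. Each is a strong component of $D-S$ by itself. So we can order $U$ such that $D-S$ has no path from a later vertex to an earlier one.

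Let $\mathcal F$ be the family of strong components of $H$ that meet $S$. Then $|\mathcal F|\le|S\setminus I|$. For $i,j\in U$, put
$$E_{ij}=\{C\in\mathcal F: i\in A_C,\ j\in B_C\}.$$
These sets have three properties.

- $E_{ii}=\emptyset$, since $A_C\cap B_C=\emptyset$.
- $|E_{ij}|\le m$, since by (3) distinct members of $E_{ij}$ give distinct I-paths from $i$ to $j$.
- $E_{ij}\ne\emptyset$ if $i$ is later than $j$. Indeed, an I-path from $i$ to $j$ exists and must meet $S\setminus I$, so (3) applies.

Consider the real matrix indexed by $U$ with entries
$$T_{ij}=\sum_{\substack{\mathcal E\subseteq\mathcal F\\|\mathcal E|\le m}}(-1)^{|\mathcal E|}\prod_{C\in\mathcal E}\mathbf 1_{A_C}(i)\,\mathbf 1_{B_C}(j)=\sum_{\mathcal E\subseteq E_{ij}}(-1)^{|\mathcal E|}.$$
The second expression is 1 if $E_{ij}=\emptyset$ and 0 otherwise. So $T$ is triangular with unit diagonal. The first expression writes $T$ as a sum of $\binom{|\mathcal F|}{\le m}$ matrices of rank at most one. Therefore
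$$|U|+|S\cap I|\le\binom{|S\setminus I|}{\le m}+|S\cap I|\le\binom{|S|}{\le m}.\qquad∎$$

A feedback set clears all $K$ inner vertices, so $\tau(D)\ge r$.

For equality, take as inner vertices $K$ distinct subsets of $\{1,\dots,r\}$, each of size at most $m$. Take outer vertices $z_1,\dots,z_r$. For inner vertices $A,B$, add the arcs
$$A\to z_k\ \text{ if } k\in A,\qquad z_k\to B\ \text{ if } k\notin B,\qquad A\to B\ \text{ if } A\subsetneq B.$$
There is no I-cycle. For $A\ne B$, the number of I-paths from $A$ to $B$ is 1 if $A\subsetneq B$. Otherwise it is $|A\setminus B|$, which lies between 1 and $m$. So the digraph is $m$-linked.

Deleting the $r$ outer vertices leaves an acyclic digraph. Thus $\tau=r$, and by (1) the saving is at most $r$. This proves (a).

### 5.2 A nonlinear code

For each $j\in I$, define a word $\xi^j\in\{0,1\}^{V(D)}$ as follows. On $I$, it is the indicator of $j$. At an outer vertex $v$, it equals 1 exactly when there is a free path from $v$ to $j$. These $K$ words are distinct.

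Each of them satisfies the same local rules:
$$\xi_v=\bigvee_{u\in N^+(v)}\xi_u\quad(v\notin I),\qquad\qquad \xi_i=\neg\bigvee_{u\in N^+(i)}\xi_u\quad(i\in I).\tag{4}$$
To see this, note that for any vertex $v$, the disjunction $\bigvee_{u\in N^+(v)}\xi^j_u$ equals 1 exactly when there is a nontrivial free walk from $v$ to $j$. This gives the first rule. For an inner vertex $i\ne j$, such a walk exists by assumption. For $i=j$, it would contain an I-cycle, so it does not exist. This gives the second rule. Negated-OR rules are a standard source of fixed points in Boolean networks; see [12].

We turn these words into an index code by the standard covering argument [13]. Let $\Xi=\{\xi^j:j\in I\}$. View a tuple of $t$-bit messages as an element of $(\mathbb F_2^N)^t$. Choose
$$\big\lceil Nt\,2^{Nt}/K^t\big\rceil$$
independent uniformly random translates of $\Xi^t$. A given point is missed with probability at most $e^{-Nt}<2^{-Nt}$. Hence some choice covers the whole space. Fix such a choice.

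The sender broadcasts the index of a translate containing the message tuple. Each receiver subtracts the translation vector from its side information, applies (4) in each of the $t$ coordinates, and adds back its own part of the translation vector. This recovers its message. Hence
$$\beta_t(D)\le N-\log K+O\!\left(\frac{\log(Nt)}t\right).$$
Letting $t\to\infty$ gives $\sigma(K,m)\ge\log K$. Together with (a), this proves (b).

### 5.3 Linear codes

A *fractional feedback set* assigns weights $w\ge0$ to the vertices so that every cycle has weight at least 1. Let $W$ be the minimum total weight of one in $D$. Since $D$ has a cycle, $W\ge1$.

By duality, $W$ is also the maximum value of a fractional cycle packing with unit vertex capacities. Split the messages according to a rational optimal packing, and use the cycle code on each cycle. This gives a binary vector linear code with saving $W$ [14]. It remains to bound $W$ from below.

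**Seymour's theorem [15].** A digraph with a fractional feedback set of weight at most $x$, where $x\ge1$, has a feedback set of size $O(x\lambda(x))$.

If $W\ge r$, there is nothing to prove, so assume $W<r$. By (a),
$$r\le\tau(D)=O(W\lambda(W))=O(W\lambda(r)).$$
This is the first assertion of (c).

For the second, we replace one large feedback set by a small family of sets of size $O(W)$. The proof uses ball growing, as in [15].

**Lemma 8.** Suppose a digraph has a fractional feedback set of weight $W\ge1$. Then there is a family of $2^{O(\lambda(W))}$ vertex sets, each of size $O(W)$, such that every vertex is cleared by one of them.

*Proof.* Put $W_0=\max\{1,W/\lambda(W)\}$. By Seymour's theorem there is $\tau_0=O(W)$ such that every digraph with a fractional feedback set of weight below $W_0$ has a feedback set of size at most $\tau_0$. We prove the following by induction on $k$.

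> Let $G$ have a feedback set $F$ of size at most $q$ and a fractional feedback set $w$ of weight $x<2^kW_0$. Then there is a nonempty family of at most $(q+1)^k$ sets, each of size at most $10x+\tau_0$, such that every vertex of $G$ is cleared by one of them.

If $x<W_0$, a single feedback set suffices. This covers $k=0$. Now assume $x\ge W_0\ge1$.

*Cuts.* Give each arc $uv$ length $(w(u)+w(v))/2$, and let $d$ be the resulting distance. Every cycle has length at least 1.

Let $f$ be the distance from, or to, some vertex set. For a threshold $\theta$, define the cut
$$S(f,\theta)=\{v:|f(v)-\theta|\le w(v)/2\}.$$
No cycle avoiding this cut meets both $\{f\le\theta\}$ and $\{f>\theta\}$. Such a cycle would cross between these sets in both directions. It would thus contain consecutive vertices $u,v$, in some order, with
$$f(u)\le\theta<f(v)\le f(u)+\tfrac12\big(w(u)+w(v)\big).$$
This puts $u$ or $v$ in the cut.

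A vertex $v$ lies in the cut for a set of thresholds of measure at most $w(v)$. So every open interval of length $1/4$ contains a threshold whose cut has size at most $4x$.

*Balls.* For $o\in F$, the sets
$$\{v\ne o:d(o,v)<1/2\}\quad\text{and}\quad\{v\ne o:d(v,o)<1/2\}$$
are disjoint, because every nontrivial closed walk has length at least 1. Choose one of weight at most $x/2$ and call it $B_o$. Put $o$ in $F^+$ if the first is chosen, and in $F^-$ otherwise. Accordingly, let $f_o$ be $d(o,\cdot)$ or $d(\cdot,o)$.

Let $S_*$ be the union of two cuts of size at most $4x$, one for $d(F^+,\cdot)$ and one for $d(\cdot,F^-)$, with thresholds in $(0,1/4)$. For each $o\in F$, let $S_o$ consist of $o$ and a cut of size at most $4x$ for $f_o$, with threshold in $(1/4,1/2)$.

Suppose $v$ is not cleared by $S_*$. A cycle of $G-S_*$ through $v$ meets $F^+$ or $F^-$. By the cut property, $d(F^+,v)<1/4$ or $d(v,F^-)<1/4$. Thus $f_o(v)<1/4$ for some $o\in F$. By the cut property again, every cycle of $G-S_o$ through $v$ lies in $B_o$.

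*Induction.* Apply the induction hypothesis to each $G[B_o]$, with the restricted weights and the feedback set $F\cap B_o$. Take the family consisting of $S_*$ and all sets $S_o\cup S'$, where $o\in F$ and $S'$ belongs to the family for $G[B_o]$. By the preceding paragraph, every vertex is cleared by one of these sets.

The number of sets is at most $1+q(q+1)^{k-1}\le(q+1)^k$. Each has size at most
$$\max\{8x,\ 4x+1+5x+\tau_0\}\le10x+\tau_0.$$
This completes the induction.

Finally, take $x=W$ and $k=\lfloor\log\lambda(W)\rfloor+1=O(\log\log(4W))$. Seymour's theorem allows $q=O(W\lambda(W))$. Then $(q+1)^k=2^{O(\lambda(W))}$. ∎

Since $W<r$, Lemmas 7 and 8 give an integer $n=O(W)$ such that
$$K\le2^{O(\lambda(r))}\binom n{\le m}.\tag{5}$$

Put $L=\log K$ and suppose $m\ge\sqrt{L\log L}$. We may assume that $K$ is large, since $W\ge1$ and $r<K$.

Let $\mu=\min\{m,\lceil L\rceil\}$. The inequality $\binom a\mu\ge(a/\mu)^\mu$ for $a\ge\mu$ gives $r\le\lceil\mu K^{1/\mu}\rceil$. Consequently
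$$\lambda(r)=O\big((\log L+L/\mu)\log L\big)=O\big(\sqrt{L\log L}\big).$$
This quantity is both $o(L)$ and $O(m)$.

Using $\binom n{\le m}\le2^n$ in (5), we get $n\ge L-o(L)$, so $W=\Omega(L)$. If $m\ge L$, then $r=\lceil L\rceil$ and we are done.

If $m<L$, enlarge $n$ by a constant factor so that $n\ge m$. Then $\binom n{\le m}\le(en/m)^m$. Taking $m$-th roots in (5) gives $K^{1/m}=O(W/m)$. Hence $W=\Omega(mK^{1/m})=\Omega(r)$. This proves (c). ∎
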